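\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mt}{\tilde m}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}

\title{Bounding supersymmetry in rare $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far superpartner loops can move the Wilson coefficients of
$b\to s\ell^+\ell^-$ away from the line traced out by the $Z$ penguin. For the
$R$-parity conserving MSSM with arbitrary soft terms, we prove a closed-form
one-loop bound on $\Delta=\delta C_9+(1-4\sin^2\theta_W)\,\delta C_{10}$ in
terms of the lightest superpartner masses. It holds for all flavor mixings,
phases and trilinear couplings, and uses no scan, mass insertion approximation,
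or constraint from another process. With heavy sleptons it is nearly saturated.
With CKM flavor violation alone we obtain a sharp maximum for the chargino
contribution. If the squarks and gluino are above $1\tev$, and the charginos and
sleptons above $100\gev$, then $|\Delta|\le0.41$, while $0.19$ can be reached.
A shift $\delta C_9=-1$ with $|\delta C_{10}|\le1$ requires a colored
superpartner below $600\gev$.
\end{abstract}

\section{Introduction}

Superpartners enter $b\to s$ transitions at the same loop order as the standard
model (SM), and their couplings need not carry its small CKM factor. Rare $B$
decays can therefore respond to rather heavy states. To interpret a deviation,
however, one must know the largest effect that supersymmetry can produce. In the
minimal supersymmetric standard model (MSSM) this is a maximization over about a
hundred parameters.

Hewett and Wells~\cite{HW}, building on Refs.~\cite{early,CMW}, studied this
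problem with the CKM matrix as the only source of flavor violation. They found
that the dipole coefficient $C_7$ can change drastically, whereas the largest
shifts of the semileptonic coefficients $C_9$ and $C_{10}$ are small. Their
charged Higgs limit has since been raised to $670\gev$~\cite{Misiak}. Our subject
is their result on the semileptonic coefficients, which has gained in importance.
Global fits now favor a lepton universal shift $\delta C_9\approx-1$ with $C_{10}$
near its SM value~\cite{fits}, although hadronic effects may be responsible.

Later work extended the analysis to larger parameter spaces and to squark flavor
mixing~\cite{later}. Behring {\it et al.}~\cite{Behring} scanned with one flavor
violating parameter. They found shifts of $C_9$ up to about $4\%$, and observed
that their points follow the line fixed by the $Z$ penguin. The work closest to
ours is that of Altmannshofer and Straub~\cite{AS}. They estimated the
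contributions one at a time with mass insertions, identified the logarithmically
enhanced wino penguin, and concluded that $C_9$ stays SM-like in the viable
parameter space even for generic mixing. On the other hand, Boussejra, Mahmoudi
and Uhlrich~\cite{BMU} reached the region preferred by the fits in a mass
insertion scan, and also sampled the exact one-loop amplitudes in 42 dimensions.

Neither method yields an upper limit. A scan shows only which values can be
reached, and the mass insertion expansion is unreliable for the large mixings and
splittings that give the largest effects. Here we prove a limit that holds for
all soft terms, and we exhibit spectra that come close to it. We are not aware of
an earlier bound of this kind.

In section 2 we collect the one-loop amplitudes and single out the combination of
coefficients that can be bounded by masses alone. In section 3 we bound it, first
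for CKM flavor violation and then in general; the main result is
Eq.~(\ref{main}). Section 4 contains our conclusions. The matrix inequalities
used along the way are proved in the appendix.

\section{Structure of the Wilson coefficients}

The relevant part of the effective Hamiltonian is
\begin{equation}
{\cal H}_{eff}=-\frac{4G_F}{\sqrt2}\,\lambda_t\,\frac{e^2}{16\pi^2}\,
(\bar s_L\gamma_\mu b_L)\,
\bar\ell\gamma^\mu\left(C_9+C_{10}\gamma_5\right)\ell\,,
\qquad \lambda_t=V_{tb}V_{ts}^*\,,
\end{equation}
with $\ell=e$ or $\mu$, and we write $\delta C_i=C_i-C_i^{SM}$. We work with the
one-loop matching conditions of the $R$-parity conserving MSSM. As usual, we
neglect the Yukawa couplings of $\ell$ and of the first two quark generations.
The sfermion mass matrices are kept exactly.

Three classes of diagrams contribute: $Z$ penguins, photon penguins and boxes.
Every $Z$ penguin gives $\delta C_9=-(1-4s_W^2)\,\delta C_{10}$, where
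$s_W=\sin\theta_W$. This class therefore drops out of
\begin{equation}
\Delta\equiv\delta C_9+(1-4s_W^2)\,\delta C_{10}\,.
\end{equation}
We take $s_W^2=0.231$, so $1-4s_W^2=0.076$. Even a rough measurement of $C_{10}$
thus turns a bound on $\Delta$ into a bound on $\delta C_9$.

The other two classes are known~\cite{early,CMW,Arnan16,Arnan19}, and we state
them in integral form. Let $gX^q_{ai}$ be the coupling of the quark $q_L$ to a
scalar of squared mass $y_a$ and charge $Q_S$, and a fermion of squared mass
$z_i$ and charge $Q_F=-\frac13-Q_S$. Here $g$ is the $SU(2)$ coupling. The photon
penguin gives
\begin{equation}
\Delta^\gamma=-\frac{M_W^2}{\lambda_t}\sum_{a,i}X^{s*}_{ai}X^b_{ai}
\left[Q_FP_F(y_a,z_i)+Q_SP_S(y_a,z_i)\right],
\label{peng}
\end{equation}
where, with $v\equiv1-u$ throughout,
\begin{equation}
P_F(y,z)=\int_0^1\!du\,\frac{v^2-v^3/3}{uy+vz}\,,\qquad
P_S(y,z)=\int_0^1\!du\,\frac{u^3/3}{uy+vz}\,.
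\label{PFPS}
\end{equation}
The appendix relates these to the loop functions of Refs.~\cite{HW,CMW}.

For the boxes, let $ge_i$ be the coupling of $\ell_L$ to the fermion $i$ and the
slepton of the same flavor and chirality. Let $n(t)$ be the corresponding
diagonal element of the slepton propagator $(t+M^2)^{-1}$, where $t$ is the
squared Euclidean loop momentum. Then
\begin{gather}
\Delta^{box}=-\frac{M_W^2}{\lambda_t}\sum_a\int_0^\infty\!dt\,
\frac{n(t)}{t+y_a}\left[A_a^{s*}A_a^b-2\tilde A_a^{s*}\tilde A_a^b\right],
\label{box}\\
A_a^q=\sum_ie_i^*X^q_{ai}\,\frac{t}{t+z_i}\,,\qquad
\tilde A_a^q=\sum_ie_iX^q_{ai}\,\frac{\sqrt{tz_i}}{t+z_i}\,.\nonumber
\end{gather}
The first term is the uncrossed box~\cite{CMW,Arnan19}, which has
$\delta C_9=-\delta C_{10}=\Delta/4s_W^2$. The second is the crossed box, present
only for neutralinos. Its weight relative to the first is given in Eq.~(10) of
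Ref.~\cite{Arnan16}. A right-handed lepton is treated by applying the same
formula to the left-handed field $\ell^c$. This reverses the sign of the lepton
current and gives $\delta C_9=\delta C_{10}$, so Eq.~(\ref{box}) is multiplied by
$-\omega$, with $\omega=(1-2s_W^2)/2s_W^2$.

Removing the $Z$ penguin is unavoidable. Take CKM flavor violation, and scale all
the new masses to infinity at a fixed stop mixing angle $\theta_t$. The formulas
of Refs.~\cite{HW,CMW} then give $\Delta\to0$, but
\begin{equation}
\delta C_{10}\to-\frac{\sin^22\theta_t}{32s_W^2}\int_0^\infty\!dt\,t^2
\left(\frac1{t+m_{\tilde t_1}^2}-\frac1{t+m_{\tilde t_2}^2}\right)^{2}
\left(\frac{r^2}{t+|\mu|^2}-\frac1{t+|M_2|^2}\right),
\end{equation}
where $r=m_t/(\sqrt2M_W\sin\beta)$. This is the familiar effect of two left-right
insertions~\cite{CI}. It is scale invariant and in general nonzero. Unless the
trilinear couplings are restricted, $\Delta$ is therefore, up to normalization,
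the only linear combination of $\delta C_9$ and $\delta C_{10}$ that must vanish
for a heavy spectrum.

\section{Limits in supersymmetry}

We describe the spectrum by three lower limits on physical masses. All squarks
have mass at least $\mt$, the charginos and sneutrinos at least $m$, and the
charged sleptons at least $m_{\tilde\ell}$. We require $m\le\mt/3$, which can
always be arranged by lowering $m$. No limit is placed on the neutralino masses.
We define
\begin{equation}
x_\chi=\frac{m^2}{\mt^2}\,,\qquad x_g=\frac{m_{\tilde g}^2}{\mt^2}\,,\qquad
x_\ell=\frac{m_{\tilde\ell}^2}{\mt^2}\,.
\end{equation}

We begin with the charginos, for which $Q_F=-1$ and $Q_S=2/3$. Their penguin
function is $P_F-\frac23P_S=F_\chi(z/y)/y$, with
\begin{equation}
F_\chi(x)=-\frac{6-9x+2x^3}{9(1-x)^4}\log x-\frac{52-101x+43x^2}{54(1-x)^3}\,.
\label{Fchi}
\end{equation}
It pays to regard the amplitude as a function of the mass matrices, as in
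Ref.~\cite{FET}, but without expanding it. Let $I=1,2$ label the wino and the
Higgsino. Their couplings to $q_L$ are vectors in the six-dimensional space of
up-type squarks,
\begin{equation}
\ket{q_1}=-\sum_{k=u,c,t}V_{kq}\ket{\tilde k_L}\,,\qquad
\ket{q_2}=rV_{tq}\ket{\tilde t_R}\,.
\end{equation}
Let $\cZ$ be the Hermitian squared mass matrix of the charginos in this basis,
let $S=(t+\cZ)^{-1}$, and let $\Pi={\rm diag}(1,0)$. Equations~(\ref{peng}) and
(\ref{box}) combine into
\begin{equation}
\Delta_\chi=\frac{M_W^2}{\lambda_t}\sum_{I,J}
\bra{s_I}\Phi_{IJ}(M^2_{\tilde u})\ket{b_J}\,,\qquad
\Phi(y)=\frac{F_\chi(\cZ/y)}y-\int_0^\infty\!dt\,\frac{t^2n(t)}{t+y}\,S\Pi S\,.
\end{equation}
Now let $E(y)$ be the projector onto the squarks whose squared mass is at most
$y$, and put $K(y)=-y^2\Phi'(y)$. Since $\Phi$ vanishes at infinity,
\begin{equation}
\Delta_\chi=\frac{M_W^2}{\lambda_t}\int_{\mt^2}^\infty\frac{dy}{y^2}
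\sum_{I,J}K_{IJ}(y)\,\bra{s_I}E(y)\ket{b_J}\,.
\label{layer}
\end{equation}
This representation is exact. All squark parameters now sit in a projector, and
all chargino and sneutrino parameters in a Hermitian $2\times2$ matrix.

Define $p(x)=\frac{d}{dx}[xF_\chi(x)]$ and $p_0=p(m^2/y)$. Thus $p_0$ is the value
of $K_{11}$ for a pure wino of mass $m$ with decoupled sneutrinos, and
\begin{equation}
\int_{\mt^2}^\infty\frac{dy}{y^2}\,p_0=\frac{F_\chi(x_\chi)}{\mt^2}\,.
\label{intp}
\end{equation}
We prove in the appendix that, for every $y\ge9m^2$,
\begin{align}
\|K\|&\le p_0\,,\label{K1}\\
\left(K_{11}^2+2|K_{12}|^2\right)^{1/2}&\le p_0+0.005\,,\label{K2}
\end{align}
where $\|K\|$ is the operator norm. The box opposes the penguin, and these
inequalities show that neither the box nor chargino mixing can appreciably
improve on the pure wino penguin.

Consider first the setting of Ref.~\cite{HW}. There the generations do not mix in
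$M^2_{\tilde u}$, and $\tilde u_L$ and $\tilde c_L$ are degenerate eigenstates.
The projector $E$ acts on these two states as a number $E_0\in\{0,1\}$, and on
the stops as a $2\times2$ projector $E_t$. CKM unitarity gives
\[
\bra{s_I}E\ket{b_J}=\lambda_t\left[R\,(E_t-E_0\Pi)\,R\right]_{IJ}\,,\qquad
R={\rm diag}(-1,r)\,.
\]
We have $\|E_t-E_0\Pi\|\le1$. By Eq.~(\ref{K1}) and the Cauchy--Schwarz inequality
for traces, the sum in Eq.~(\ref{layer}) is then at most
$|\lambda_t|\,p_0\,{\rm Tr}R^2$ in magnitude. Hence
\begin{equation}
|\Delta_\chi|\le\left(M_W^2+\frac{m_t^2}{2\sin^2\beta}\right)
\frac{F_\chi(x_\chi)}{\mt^2}\qquad\mbox{(CKM flavor violation).}
\label{mfv}
\end{equation}
Equality holds when both stops have mass $\mt$, both charginos have mass $m$, and
the other sfermions decouple. The charginos are exactly degenerate for
$\tan\beta=1$ and $M_2=-\mu$. For any other $\tan\beta$ they can be made
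degenerate up to relative terms of order $M_W/m$.

We now allow arbitrary flavor mixing. Let $r_b$ be the bottom Yukawa coupling in
units of $g$. We assume
\begin{equation}
|V_{tb}|^{-2}\le r^2\le2\,,\qquad r_b^2\le2\,,\qquad m_{H^\pm}\ge m_t\,.
\label{assume}
\end{equation}
For couplings evaluated near $1\tev$, the first two conditions correspond roughly
to $3\lesssim\tan\beta\lesssim60$. The GIM mechanism enters through an elementary
inequality~\cite{Mirsky}. If a Hermitian operator satisfies $0\le O\le c$, and
$\langle\phi|\psi\rangle=0$, then
\begin{equation}
|\bra\phi O\ket\psi|=|\bra\phi(O-c/2)\ket\psi|\le\frac c2\,\|\phi\|\,\|\psi\|\,.
\label{gim}
\end{equation}

The unit vector $\ket{s_1}$ is orthogonal to both $\ket{b_1}$ and $\ket{b_2}$. The
vector $\sum_JK_{1J}\ket{b_J}$ has squared norm
$K_{11}^2+r^2|V_{tb}|^2|K_{12}|^2$. By Eqs.~(\ref{K2}) and (\ref{gim}), the terms
with $I=1$ in Eq.~(\ref{layer}) therefore sum to at most $\frac12(p_0+0.005)$ in
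magnitude. For $I=2$ we have $\|s_2\|=r|V_{ts}|$, while Eq.~(\ref{K1}) bounds the
norm of $\sum_JK_{2J}\ket{b_J}$ by $r|V_{tb}|p_0$. Integrating with
Eq.~(\ref{intp}), we find
\begin{equation}
|\Delta_\chi|\le{\cal N}\left[(1+2r^2|\lambda_t|)F_\chi(x_\chi)+0.005\right],
\qquad {\cal N}\equiv\frac{M_W^2}{2|\lambda_t|\,\mt^2}\,.
\label{chi}
\end{equation}

The gluino contributes to $\Delta$ only through the photon penguin. It has
$Q_F=0$ and $Q_S=-1/3$, and its coupling and color factor is
$\frac83\alpha_s/\alpha_2$, where $\alpha_2=g^2/4\pi$. Thus
\[
\Delta_{\tilde g}=\frac{M_W^2}{\lambda_t}\,\frac{8\alpha_s}{9\alpha_2}\,
\bra{\tilde s_L}P_S(M^2_{\tilde d},m^2_{\tilde g})\ket{\tilde b_L}\,.
\]
The function $P_S$ is positive and decreasing in both arguments, so
Eq.~(\ref{gim}) gives
\begin{equation}
|\Delta_{\tilde g}|\le{\cal N}\,\frac{8\alpha_s}{27\alpha_2}\,F_g(x_g)\,,\qquad
F_g(x)=\int_0^1\frac{u^3\,du}{u+vx}\,.
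\label{gluino}
\end{equation}
Here $F_g$ decreases from $F_g(0)=1/3$ through $F_g(1)=1/4$.

For the neutralinos we use the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$
and write $t_W=\tan\theta_W$. The gauge couplings of $q_L$, $\ell_L$ and $\ell^c$
are, respectively,
\begin{equation}
d=\tfrac1{\sqrt2}(t_W/3,-1,0,0)\,,\quad
e_L=-\tfrac1{\sqrt2}(t_W,1,0,0)\,,\quad
e_R=(\sqrt2\,t_W,0,0,0)\,.
\end{equation}
With $h=(0,0,1,0)$, the full quark couplings are
$X^s=\ket{\tilde s_L}\otimes d$ and
$X^b=\ket{\tilde b_L}\otimes d+r_b\ket{\tilde b_R}\otimes h$. These are orthogonal,
and $0\le P_S\le1/(9\mt^2)$. Applying Eq.~(\ref{gim}) on the product space bounds
the penguin,
\begin{equation}
|\Delta_0^\gamma|\le\frac{\cal N}{27}\,\|d\|\sqrt{\|d\|^2+2}<0.043\,{\cal N}\,.
\label{npeng}
\end{equation}
The crossed and uncrossed boxes for both lepton chiralities are treated together
in the appendix. For any neutralino mass matrix they obey
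\begin{equation}
|\Delta_0^{box}|\le\frac23(1-t_W^2)\Big(1+\frac{t_W^2}9\Big)\,
{\cal N}F_\ell(x_\ell)<0.49\,{\cal N}F_\ell(x_\ell)\,,\qquad
F_\ell(x)=\frac{\log x}{x-1}\,.
\label{nbox}
\end{equation}

There remains the charged Higgs boson, whose boxes vanish with the lepton Yukawa
coupling. Equation~(\ref{peng}) gives
$\Delta_H=\frac12m_t^2\cot^2\beta\,(P_S-\frac23P_F)$, evaluated at
$y=m^2_{H^\pm}$ and $z=m_t^2$. For $y\ge z$ we have $0\le zP_S\le1/12$ and
$0\le zP_F\le1/4$. Hence $|\Delta_H|\le\cot^2\beta/12$.

Adding this to Eqs.~(\ref{chi}), (\ref{gluino}), (\ref{npeng}) and (\ref{nbox})
gives our main result. Under the conditions (\ref{assume}), every choice of soft
terms that respects the three mass limits satisfies
\begin{equation}
\boxed{\;
\begin{aligned}
|\Delta|\le\frac{M_W^2}{2|\lambda_t|\,\mt^2}\Big[
&(1+2r^2|\lambda_t|)\,F_\chi(x_\chi)+\frac{8\alpha_s}{27\alpha_2}F_g(x_g)\\
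&+0.49\,F_\ell(x_\ell)+0.05\Big]+\frac{\cot^2\beta}{12}\,.
\end{aligned}\;}
\label{main}
\end{equation}
The model is thus confined to a strip of known width around the $Z$ penguin line
in the $C_9$--$C_{10}$ plane.

Two limiting spectra show how little has been given away. In the first, we keep a
pure wino of mass $m$, the gluino, and a single squark doublet of mass $\mt$ whose
lower member is $(\tilde s_L+e^{i\varphi}\tilde b_L)/\sqrt2$. All other new states
decouple. Both members of the doublet saturate Eq.~(\ref{gim}), and
\begin{equation}
\Delta=\frac{M_W^2\,e^{-i\varphi}}{2\lambda_t\,\mt^2}
\left[F_\chi(x_\chi)+\frac{8\alpha_s}{27\alpha_2}F_g(x_g)\right].
\label{wino}
\end{equation}
We have omitted a small neutral wino penguin of the same sign, and the electroweak
splitting of the doublet, which is a relative correction of order $m_t^2/\mt^2$.
The phase of $\Delta$ can be chosen freely.

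In the second spectrum we add an unmixed $\tilde t_R$ of mass $\mt$ and a Higgsino
of mass $m$, and choose $\varphi$ so that Eq.~(\ref{wino}) is positive. For
$m\gg M_W$ this adds $r^2M_W^2F_\chi/\mt^2$. The chargino and gluino terms of
Eq.~(\ref{main}) are then attained simultaneously. In this limit, with the
sleptons and $H^\pm$ decoupled, the true maximum is therefore determined up to
the constant $0.05$ in the bracket. We do not claim that the term in $F_\ell$ is
optimal.

\begin{table}[t]
\centering
\begin{tabular}{c|c|cc|c|c}
\hline
 & & \multicolumn{2}{c|}{General bound (\ref{main})} & Reached & CKM only\\
$\mt$ (GeV) & $F_\chi$ & $m_{\tilde\ell}=100\gev$ & $m_{\tilde\ell}\to\infty$
 & Eq.~(\ref{wino}) & Eq.~(\ref{mfv})\\
\hline
400  & 1.138 & 1.52 & 0.80 & 0.67 & 0.138\\
600  & 1.571 & 0.87 & 0.47 & 0.39 & 0.085\\
1000 & 2.175 & 0.41 & 0.24 & 0.19 & 0.043\\
1500 & 2.684 & 0.23 & 0.13 & 0.10 & 0.024\\
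2000 & 3.054 & 0.15 & 0.09 & 0.06 & 0.015\\
\hline
\end{tabular}
\caption{Values of the closed expressions for $|\Delta|$, with $m=100\gev$,
$M_W=80.4\gev$, $|\lambda_t|=0.041$, $r^2=2$, $\alpha_s/\alpha_2=3$,
$m_{\tilde g}=\mt$ and $\cot\beta=1/3$. The bounds are rounded up, and remain
valid for a heavier gluino or larger $\tan\beta$. The last column refers to the
chargino contribution.}
\label{tab}
\end{table}

Table~\ref{tab} displays these results for charginos and sleptons above
$100\gev$. With $100\gev$ sleptons, the bound exceeds the value reached by the
first spectrum by a little more than a factor of two. A shift $\delta C_9=-1$ with
$|\delta C_{10}|\le1$ has $|\Delta|>0.92$. It is therefore impossible if the
squarks and gluino are above $600\gev$. If they are above $1\tev$, the same shift
would need $|\delta C_{10}|>7$, well beyond the entire SM coefficient.

We close this section with the right-handed quark currents. Define $\Delta'$ from
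$C_9'$ and $C_{10}'$ in the same way as $\Delta$. Charginos and $H^\pm$ do not
contribute, because they couple to $s_R$ only through its Yukawa coupling. The
gluino bound is unchanged. In the neutralino terms $d$ is replaced by a bino
coupling of norm $\sqrt2\,t_W/3<0.36\,\|d\|$. The estimates leading to
Eqs.~(\ref{npeng}) and (\ref{nbox}) are linear in the norm at the $s$ vertex, and
can only improve at the $b$ vertex. Hence
\begin{equation}
|\Delta'|\le{\cal N}\left[\frac{8\alpha_s}{27\alpha_2}F_g(x_g)
+0.18\,F_\ell(x_\ell)+0.02\right],
\end{equation}
which is below $0.09$ for $\mt=1\tev$ and the inputs of Table~\ref{tab}.

\section{Conclusion}

The smallness of the supersymmetric contribution to $C_9$ was found numerically
for CKM flavor violation in Ref.~\cite{HW}, and argued for generic mixing in
Ref.~\cite{AS}. We have replaced these findings by an explicit inequality that
holds for all soft terms. For heavy sleptons we have also identified nearly
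extremal spectra: a light wino, a maximally mixed squark doublet, and a smaller
contribution from a Higgsino and $\tilde t_R$.

No tuning of mixings or phases evades Eq.~(\ref{main}), so it also serves as a
test of numerical studies. Under our assumptions, and with charginos and sleptons
above $100\gev$, a point with $\delta C_9=-1$ and $|\delta C_{10}|\le1$ either
contains a colored superpartner below $600\gev$ or does not represent the exact
one-loop amplitude.

The result has definite limits. It concerns one-loop matching, and does not cover
higher orders or $R$-parity violation. It does not constrain $C_7$, and it takes
$C_{10}$ from experiment. We have not imposed $B_s$ mixing, $B\to X_s\gamma$,
vacuum stability or direct searches. These may exclude the extremal spectra, but
they can only narrow the strip. If the shift of $C_9$ is confirmed as a
short-distance effect, one-loop exchange in the MSSM with TeV squarks cannot be
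its source.

\section*{Appendix}

Here we give the loop functions and prove Eqs.~(\ref{K1}), (\ref{K2}) and
(\ref{nbox}). With $x=z/y$, the integrals in Eq.~(\ref{PFPS}) are
\begin{align*}
yP_F&=-\frac{16-29x+7x^2}{18(1-x)^3}-\frac{2-3x}{3(1-x)^4}\log x\,,\\
yP_S&=\frac{2-7x+11x^2}{18(1-x)^3}+\frac{x^3}{3(1-x)^4}\log x\,.
\end{align*}
Hence $P_F-\frac23P_S=-f_7(x)/9y$ and $P_S-\frac23P_F=f_6(x)/9z$, where $f_7$ and
$f_6$ are the chargino and charged Higgs functions of Refs.~\cite{HW,CMW}. In the
notation of those papers, $\Delta$ is the non-standard part of $4(Y-Z)$.

\medskip\noindent
{\it Scalar inequalities.} Fix $y\ge9m^2$ and use units in which $y=1$. Put
$x_0=m^2\le1/9$, so that $p_0=p(x_0)$. From Eq.~(\ref{PFPS}),
\[
p(x)=\int_0^1\!du\,\frac{u\,w(u)}{(u+vx)^2}\,,\qquad
w(u)=v^2-\frac{v^3}3-\frac{2u^3}9\,.
\]
We compare $p$ with the two box integrals
\begin{align*}
B(x)&=\int_0^\infty\!\frac{t^2\,dt}{(t+1)^2(t+x)^3}
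=\int_0^1\!\frac{uv^2\,du}{(u+vx)^2}
=-\frac{(1+2x)\log x}{(1-x)^4}-\frac{5+x}{2(1-x)^3}\,,\\
\hat B(x)&=\int_0^\infty\!\frac{t^2\,dt}{(t+1)^2(t+x_0)^2(t+x)}\,.
\end{align*}
Since $B$ is decreasing, $B_0\equiv B(x_0)\ge B(1/9)>0.66$. Let $\epsilon=1/18$. We
claim that, for all $x\ge x_0$,
\begin{equation}
-\epsilon\le p(x)\le p_0\,,\qquad 0\le\hat B(x)-p(x)\le p_0\,.
\label{scalar}
\end{equation}

To see this, note that
\[
w-\tfrac23v^2=u\left(\tfrac13v^2-\tfrac29u^2\right)\ge-\tfrac29\,u\,(2u-1)\,.
\]
Using $u\le u+vx$ and $\frac29\int_{1/2}^1(2u-1)\,du=\epsilon$, together with
$w\le v^2$, we obtain
\begin{equation}
\tfrac23B(x)-\epsilon\le p(x)\le B(x)\,.
\label{sandwich}
\end{equation}
In particular $p\ge-\epsilon$ and $p_0>0.38$. Also $\hat B\ge B\ge p$ for
$x\ge x_0$. This proves the two lower limits in Eq.~(\ref{scalar}).

Next, $w$ decreases from $2/3$ to $-2/9$, and so has a single zero $u_*$. The
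function $\rho(u)=(u+vx_0)^2/(u+vx)^2$ is nondecreasing and lies in $[0,1]$.
Therefore $w(u)\rho(u)\le w(u)\rho(u_*)$ for all $u$. Integrating against
$u/(u+vx_0)^2$ gives $p(x)\le\rho(u_*)p_0\le p_0$.

Finally, the inequality of the arithmetic and geometric means gives
$a^2b\le\frac{\sqrt2}3a^3+\frac23b^3$ for $a,b>0$. Taking $a=1/(t+x_0)$ and
$b=1/(t+x)$, we find $\hat B(x)\le\frac{\sqrt2}3B_0+\frac23B(x)$. By
Eq.~(\ref{sandwich}),
\[
\hat B(x)-p(x)\le\tfrac{\sqrt2}3B_0+\epsilon\le\tfrac23B_0-\epsilon\le p_0\,.
\]
The middle step holds because $B_0>1/(6-3\sqrt2)\simeq0.57$. This completes the
proof of Eq.~(\ref{scalar}).

\medskip\noindent
{\it The chargino kernel.} In the same units,
\[
K=p(\cZ)-\int_0^\infty\!dt\,\frac{t^2n(t)}{(t+1)^2}\,S\Pi S\,.
\]
The mass limits imply $0\le n\le1/(t+x_0)$ and
$0\le S\Pi S\le S^2\le S/(t+x_0)$. Hence
\[
p(\cZ)-\hat B(\cZ)\le K\le p(\cZ)\,.
\]
By Eq.~(\ref{scalar}) this gives $-p_0\le K\le p_0$, which is Eq.~(\ref{K1}).

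Because $(S\Pi S)_{1J}=S_{11}S_{1J}$, the first row of $K$ equals the first row of
$f(\cZ)$, where
\[
f(x)=p(x)-B_n(x)\,,\qquad
B_n(x)=\int_0^\infty\!dt\,\frac{t^2\,n(t)\,S_{11}(t)}{(t+1)^2(t+x)}\,.
\]
Since $0\le nS_{11}\le(t+x_0)^{-2}$, both $B_n$ and $\hat B-B_n$ are nonnegative
and nonincreasing. Let $x_1\le x_2$ be the eigenvalues of $\cZ$, and put
$f_j=f(x_j)$. Equation~(\ref{scalar}) gives $|f_j|\le p_0$, and also
\begin{align*}
f_1-f_2&\le p(x_1)-p(x_2)\le p_0+\epsilon\,,\\
f_2-f_1&\le[\hat B(x_1)-p(x_1)]-[\hat B(x_2)-p(x_2)]\le p_0\,.
\end{align*}
The point $(f_1,f_2)$ therefore lies in the hexagon with vertices
$\pm(p_0,p_0)$, $\pm(p_0,-\epsilon)$ and $\pm(-\epsilon,p_0)$.

If $c\in[0,1]$ is the wino fraction of the first eigenvector of $\cZ$, then
\[
K_{11}^2+2|K_{12}|^2=[cf_1+(1-c)f_2]^2+2c(1-c)(f_1-f_2)^2\,.
\]
This is convex in $(f_1,f_2)$, so its maximum is at a vertex. At $\pm(p_0,p_0)$ it
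equals $p_0^2$. At the other vertices, with $\kappa=\pm[cf_1+(1-c)f_2]$, it equals
\[
\kappa^2+2(p_0-\kappa)(\kappa+\epsilon)
=p_0^2+\epsilon^2-(\kappa-p_0+\epsilon)^2\le p_0^2+\epsilon^2\,.
\]
Since $\sqrt{p_0^2+\epsilon^2}\le p_0+\epsilon^2/2p_0<p_0+0.005$, Eq.~(\ref{K2})
follows.

\medskip\noindent
{\it The neutralino boxes.} We return to ordinary units. Let $N$ be the unitary
matrix that takes coupling vectors to the basis of real, nonnegative neutralino
masses, and let $\tau={\rm diag}[t/(t+z_i)]$. Define a linear map from
$\mathbb C^4$ to $\mathbb C^4\oplus\mathbb C^4$ by
\[
\cG\xi=\left(N^\dagger\tau N\xi\,,\;N^T\sqrt{\tau(1-\tau)}\,N\xi\right).
\]
Contracting its two components with the real vector $e_L$ or $e_R$ produces the
quantities $A$ and $\tilde A$ of Eq.~(\ref{box}). The sum of all neutralino boxes
is therefore
\begin{equation}
\Delta_0^{box}=-\frac{M_W^2}{\lambda_t}\int_0^\infty\!dt\,
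\bra{\tilde s_L}(t+M^2_{\tilde d})^{-1}
\left(k_1\ket{\tilde b_L}+k_2\ket{\tilde b_R}\right),
\label{nrep}
\end{equation}
where $k_1=\langle\cQ\cG d,\cG d\rangle$, $k_2=r_b\langle\cQ\cG d,\cG h\rangle$,
and
\[
\cQ=Q\oplus(-2Q)\,,\qquad Q=n_L\,e_Le_L^T-\omega\,n_R\,e_Re_R^T\,.
\]
Here $n_L$ and $n_R$ are the charged slepton propagators of the two chiralities,
which lie between $0$ and $1/(t+m^2_{\tilde\ell})$. The matrix $Q$ is a difference
of two positive semidefinite matrices. Moreover $\|e_L\|^2=(1+t_W^2)/2$ is smaller
than $\omega\|e_R\|^2=1-t_W^2$, because $t_W^2<1/3$. Thus
\[
\|Q\|\le\frac{1-t_W^2}{t+m^2_{\tilde\ell}}\,.
\]

At the $s$ vertex, $\tau^2+4\tau(1-\tau)\le4/3$ implies
\[
\|\cQ\cG d\|\le\tfrac2{\sqrt3}\,\|Q\|\,\|d\|\,.
\]
The vector $\cQ\cG d$ has only gaugino components.

At the $b$ vertex, take $\xi=c_1d+c_2r_bh$ with $|c_1|^2+|c_2|^2=1$. Since
$r_b^2\le2\le4\|d\|^2$, we have $\|\xi\|^2\le(4-3|c_1|^2)\|d\|^2$. The identity
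$(2\tau-1)^2+4\tau(1-\tau)=1$ shows that $2\cG\xi-(\xi,0)$ has norm $\|\xi\|$. The
gaugino part of $\cG\xi$ consequently has norm at most
\[
\tfrac12\|d\|\left(|c_1|+\sqrt{4-3|c_1|^2}\right)\le\tfrac2{\sqrt3}\,\|d\|\,,
\]
by the Cauchy--Schwarz inequality.

Multiplying the two estimates bounds
$|c_1k_1+c_2k_2|=|\langle\cQ\cG d,\cG\xi\rangle|$. Maximizing over $c_1$ and $c_2$,
we obtain
\[
\sqrt{|k_1|^2+|k_2|^2}\le\frac43\,\|Q\|\,\|d\|^2
\le\frac23\,\frac{(1-t_W^2)(1+t_W^2/9)}{t+m^2_{\tilde\ell}}\,.
\]
We now apply Eq.~(\ref{gim}) to Eq.~(\ref{nrep}), using
$0\le(t+M^2_{\tilde d})^{-1}\le1/(t+\mt^2)$. The remaining integral is
\[
\int_0^\infty\frac{dt}{(t+\mt^2)(t+m^2_{\tilde\ell})}=\frac{F_\ell(x_\ell)}{\mt^2}\,,
\]
and this proves Eq.~(\ref{nbox}).

\end{document}
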